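\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Dn}{D(\hat{P}_{n,k}\|P)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\begin{document}

\title{Concentration of the Empirical Distribution Beyond the Method of Types: A Correction and a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the tail bound of Mardia, Jiao, T\'anczos, Nowak and Weissman for the Kullback--Leibler (KL) divergence between the empirical distribution of $n$ samples and the true distribution on $k$ symbols. The bound is stated for all $n,k\geq2$, and in that generality it is false. We give a short proof of a corrected inequality that holds for all $n,k\ge2$. It implies the original bound, with the original constants, whenever $k\leq\alpha_*n$, where $\alpha_*\approx0.059$ is explicit. This constant is optimal: for every $\delta>0$ and all large $n$, the original bound fails for every $k\geq(\alpha_*+\delta)n$. The proof of the inequality consists of one conditioning step and one three-term recurrence.
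\end{abstract}

\tableofcontents

\section{Introduction and main results}

Finite-sample likelihood ratio tests and confidence regions for a discrete distribution rest on tail bounds for the empirical KL divergence. Let $P=(p_1,\ldots,p_k)$ belong to the set $\mathcal{M}_k$ of distributions on $k$ symbols, and let $\hat{P}_{n,k}=(\hat p_1,\ldots,\hat p_k)$ be the empirical distribution of $n$ independent samples from $P$. Writing $\Dn=\sum_i\hat p_i\log(\hat p_i/p_i)$, one looks for a prefactor $f(n,k)$ such that
\begin{align}\label{eqn.goal}
\PP\left(\Dn\geq\epsilon\right)\leq f(n,k)\,e^{-n\epsilon}\qquad\text{for all }P\in\mathcal{M}_k\text{ and }\epsilon>0.
\end{align}
We call such a prefactor \emph{valid} at $(n,k)$. The method of types \cite{Csi98} shows that $\binom{n+k-1}{k-1}$ is valid. The main theorem of Mardia, Jiao, T\'anczos, Nowak and Weissman \cite[Theorem 3]{MJT} offers much smaller prefactors. For fixed $k$ the best of them has order $n^{(k-2)/2}$, and for fixed $n$ they grow at most linearly in $k$. The second property is impossible.

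\begin{example}\label{eg.counter}
Let $P$ be uniform and $k>n$. The empirical distribution has at most $n$ atoms, so its entropy is at most $\log n$, and $\Dn\geq\log(k/n)$ with probability one. Every valid prefactor therefore satisfies $f(n,k)\geq(k/n)^n$.
\end{example}

So \emph{the theorem cannot be proved at its stated strength}, and some restriction or correction is necessary. We prove a corrected inequality for all $n$ and $k$, and deduce the original theorem for $k\le\alpha_*n$ (Theorem~\ref{thm.main}). We then show that no larger constant can replace $\alpha_*$ (Theorem~\ref{thm.sharp}).

Section~\ref{sec.results} contains the statements, Section~\ref{sec.compare} relates them to earlier work, Section~\ref{sec.L1} records the effect on $L_1$ deviations, and Section~\ref{sec.future} lists what is left open. The whole proof of Theorem~\ref{thm.main} is in Appendix~\ref{app.main}. Appendices~\ref{app.sharp} and~\ref{app.row} concern what happens for $k>\alpha_*n$.

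Notation: Logarithms are natural, $0\log0=0$ and $0^0=1$. We assume $n\geq2$ and usually suppress the dependence on $n$. The coefficient of $z^n$ in a power series $W$ is $[z^n]W$.

\subsection{The Kullback--Leibler concentration inequality}\label{sec.results}

We first recall the statement of \cite{MJT}. The Wallis integrals $c_m=2\int_0^{\pi/2}\cos^m x\,dx$ decrease in $m$ and satisfy $c_0=\pi$ and $c_{m-1}c_m=2\pi/m$. Put $K_{-1}=1$, $K_m=c_0c_1\cdots c_m$, and
\begin{gather*}
\theta=\frac{e^2}{2\pi}\approx1.1760,\qquad C_0=e\theta\approx3.1967,\qquad C_1=\frac{6e}{\pi^{3/2}}\approx2.9290,\\
a_i=K_{i-1}\left(\frac{e\sqrt n}{2\pi}\right)^{i},\qquad u(x)=\left(\frac{C_0n}{x}\right)^{x/2},\qquad u(0)=1.
\end{gather*}
The function $u$ increases on $[0,\theta n]$ and has maximum $u(\theta n)=e^{\theta n/2}$. Theorem~3 of \cite{MJT} asserts that the following prefactors are valid. The first two form its main inequality, and the other four are its simplified versions.\footnote{It also asserts $\text{(I)}\le\text{(II)}$. This fails at $k=2$ because $12/\pi>C_1$, so we treat (I) and (II) separately. All references to \cite{MJT} are to the arXiv text.}

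\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|}
\hline
Label & Stated range & Stated prefactor\\
\hline\hline
(I) & $k\geq2$ & $\frac{12}{\pi}\sum_{i=0}^{k-2}a_i$\\ \hline
(II) & $k\geq2$ & $C_1\sum_{i=0}^{k-2}u(i)$\\ \hline
(T1) & $3\leq k\leq\sqrt{C_0n}+2$ & $C_1e\,u(k)$\\ \hline
(T2) & $3\leq k\leq\theta n+2$ & $C_1k\,u(k)$\\ \hline
(T3) & $\theta n+2\leq k\leq C_0n+2$ & $C_1k\,e^{\theta n/2}$\\ \hline
(T4) & $k\geq C_0n+2$ & $C_1\left(C_0n\,e^{\theta n/2}+k\right)$\\ \hline
\end{tabular}
\end{center}

Our bound is expressed through the Shtarkov sum \cite{Sht87}
\begin{align}\label{eqn.S}
S_k=\sum_{x_1+\cdots+x_k=n}\binom{n}{x_1,\ldots,x_k}\prod_{i=1}^k\left(\frac{x_i}{n}\right)^{x_i},
\end{align}
where the $x_i$ are non-negative integers. Define also
\begin{align*}
\psi(\alpha)=\int_0^1\arsinh\left(\tfrac12\sqrt{\alpha y}\right)dy,\qquad\gamma=\tfrac12\log\theta\approx0.08106.
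\end{align*}
The function $\psi$ is continuous and strictly increasing, and we let $\alpha_*$ be the solution of $\psi(\alpha_*)=\gamma$. Since $y-y^3/6\leq\arsinh y\leq y$ for $y\geq0$,
\begin{align}\label{eqn.psi}
\frac{\sqrt\alpha}{3}-\frac{\alpha^{3/2}}{120}\leq\psi(\alpha)\leq\frac{\sqrt\alpha}{3},
\qquad\text{and hence}\qquad\frac1{17}<0.0591<\alpha_*<0.0594<\frac1{16}.
\end{align}

\begin{theorem}\label{thm.main}
For all $n,k\geq2$, $P\in\mathcal{M}_k$ and $\epsilon>0$,
\begin{align}\label{eqn.main}
\PP\left(\Dn\geq\epsilon\right)\leq2S_{k-1}\,e^{-n\epsilon}\leq2\theta\,a_{k-2}\,e^{k(\psi(k/n)-\gamma)}\,e^{-n\epsilon}.
\end{align}
In particular, the prefactors \textup{(I)}, \textup{(II)}, \textup{(T1)} and \textup{(T2)} are valid whenever $k\leq\alpha_*n$.
\end{theorem}

For $k\leq\alpha_*n$, the last term of the sum (I) is thus enough by itself, with $2\theta\approx2.35$ in place of $12/\pi\approx3.82$. To prove the first inequality we merge two symbols and condition on the merged sample. To prove the second we use the fact that $S_k$ and $K_{k-2}(n/2\pi)^{(k-1)/2}$ obey the same recurrence apart from one term.

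\begin{theorem}\label{thm.sharp}
The following lower bounds are witnessed by the uniform distribution.
\begin{itemize}
\item For all $n,k\geq2$, every valid prefactor is at least $S_{k-1}/(n\log k)$.
\item For every $\delta>0$ there is an $n_0$ such that, if $n\geq n_0$ and $k\geq(\alpha_*+\delta)n$, then none of the prefactors that the table states for $(n,k)$ is valid.
\end{itemize}
\end{theorem}

The first bound in \eqref{eqn.main} is therefore within a factor $2n\log k$ of the best possible in every regime. The second item refutes each row of the table somewhere in its range, except for (T1). The range of (T1) extends beyond $k\leq\alpha_*n$ for only finitely many pairs $(n,k)$, and it survives there too.

\begin{theorem}\label{thm.row}
The prefactor \textup{(T1)} is valid throughout its stated range.
\end{theorem}

\subsection{Comparison with earlier bounds and proofs}\label{sec.compare}

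The idea of combining the chain rule with the binary Chernoff bound comes from \cite{MJT}. There, one symbol is split off at a time and the tail bound is proved by induction on $k$. Each step divides the probability into three parts and needs estimates for the family of sums
\begin{align*}
E_i=\sum_{l=0}^n\binom nl\frac{l^l(n-l)^{n-l}}{n^n}\left(1-\frac ln\right)^{i/2},\qquad i\geq0.
\end{align*}
The error is in these estimates \cite[Appendix B.4]{MJT}. The term $l=0$ equals $1$, whereas the claimed bound on $E_i$, which is $c_ie\sqrt n/(2\pi)$ for $i\neq2$, tends to $0$ as $i\to\infty$. The endpoint terms are lost when the sum is replaced by an integral. For a numerical counterexample to the theorem, take $n=2$ and $k=100$. Example~\ref{eg.counter} requires a prefactor of at least $2500$. But $a_i\leq u(i)\leq e^\theta<3.25$ by \eqref{eqn.au} below, so (I), (II) and (T4) are all less than $1300$.

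We condition in the opposite order, leaving the binary problem for last. Then a single conditioning is enough, and the induction on tail probabilities, the three-part split and the sums $E_i$ with $i\geq1$ all disappear.

Agrawal \cite{Agr20} and Guo and Richardson \cite{GR21} bound the moment generating function of $\Dn$. The closest result to ours is the prefactor $G_{k,n}(1)=S_k$ of \cite{GR21}, which follows from Markov's inequality. For fixed $k$ it has order $n^{(k-1)/2}$, a factor $\sqrt n$ too large to give (I). Guo and Richardson also show that for uniform $P$ and fixed $n$, $\EE[e^{n\Dn}]$ grows like $k^n$. This is the phenomenon behind Example~\ref{eg.counter}, although they quote (I) without restriction. We know of no earlier statement that the theorem of \cite{MJT} fails.

The facts about $S_k$ that we start from are known, and we include proofs only to be self-contained. The recurrence in Lemma~\ref{lem.rec} and its derivation by generating functions are due to Kontkanen and Myllym\"aki \cite{KM07}. The bound on $S_2$ is essentially that of Maurer \cite{Mau04}. The asymptotics of $S_k$, including its growth rate when $k$ is proportional to $n$, were found by Szpankowski and Weinberger \cite{SW12} with the saddle point method. Here we need a finite-$n$ bound with the exact leading constant, which Lemma~\ref{lem.solve} provides. Other finite-$n$ bounds appear in \cite{BFBD26}, with a leading constant that is larger by a factor $k$.

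\subsection{Consequences for $L_1$ deviation inequalities}\label{sec.L1}

By Pinsker's inequality, Theorem~\ref{thm.main} gives $\PP(\|\hat P_{n,k}-P\|_1\geq\epsilon)\leq2S_{k-1}e^{-n\epsilon^2/2}$ for all $n,k\geq 2$. The $L_1$ bound of \cite[Theorem 4]{MJT} uses the prefactor (I) and inherits its failure. For $P$ uniform on $k=4n$ symbols we always have $\|\hat P_{n,k}-P\|_1\geq3/2$. That bound would give this event probability at most $\frac{48}{\pi}n\,e^{\theta n/2-9n/8}$, which tends to $0$.

\section{Future directions}\label{sec.future}

Theorems~\ref{thm.main} and~\ref{thm.sharp} locate the point where (I) stops being valid at $k=(\alpha_*+o(1))n$. They do not decide every individual pair with $k>\alpha_*n$, although the sufficient condition $2S_{k-1}\leq\text{(I)}$ is easy to test using Lemma~\ref{lem.rec}. It would also be of interest to find the order of the best prefactor, which we have placed between $S_{k-1}/(n\log k)$ and $2S_{k-1}$.

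\appendix

\section{Proof of Theorem~\ref{thm.main}}\label{app.main}

\subsection{Merging two symbols to obtain the prefactor $2S_{k-1}$}

If the sample has counts $x_1,\ldots,x_k$, then $e^{n\Dn}=\prod_i(x_i/n)^{x_i}/\prod_ip_i^{x_i}$. The denominator cancels against the multinomial probability of these counts, so
\begin{align}\label{eqn.mgf}
\EE\left[e^{n\Dn}\right]\leq S_k,\qquad\text{with equality if all }p_i>0.
\end{align}

Next we recall the binary Chernoff bound. For $X\sim\mathsf{B}(m,p)$, put $b(x)=x\log\frac{x}{mp}+(m-x)\log\frac{m-x}{m(1-p)}$. Then
\begin{align}\label{eqn.binary}
\PP(b(X)\geq t)\leq2e^{-t}\qquad\text{for every real }t.
\end{align}
This is trivial for $t\leq0$, and also when $m=0$ or $p\in\{0,1\}$, where $b(X)=0$. Otherwise let $j$ be the least integer in $[mp,m]$ with $b(j)\geq t$, if there is one. The likelihood ratio of $\mathsf{B}(m,j/m)$ to $\mathsf{B}(m,p)$ is non-decreasing and equals $e^{b(j)}\geq e^t$ at $j$, so $\PP(X\geq j)\leq e^{-t}$. The lower tail is symmetric.

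Now merge the symbols $k-1$ and $k$. Let $m$ be the count of the merged symbol, and let $A$ be $n$ times the divergence between the merged empirical distribution and the merged $P$, both in $\mathcal{M}_{k-1}$. Given the merged sample, the count $X$ of symbol $k$ has law $\mathsf{B}(m,p)$ with $p=p_k/(p_{k-1}+p_k)$, where we read $0/0$ as $0$. The chain rule gives $n\Dn=A+b(X)$. Apply \eqref{eqn.binary} conditionally with $t=n\epsilon-A$, and then apply \eqref{eqn.mgf} on $k-1$ symbols:
\begin{align*}
\PP\left(\Dn\geq\epsilon\right)\leq\EE\left[2e^{A-n\epsilon}\right]\leq2S_{k-1}\,e^{-n\epsilon}.
\end{align*}
This is the first inequality in \eqref{eqn.main}.

\subsection{Deriving a recurrence for $S_k$}

\begin{lemma}\label{lem.rec}
We have $S_1=1$, $S_2\leq2+\sqrt{\pi n/2}$, and $S_{k+2}=S_{k+1}+\frac nkS_k$ for all $k\geq1$.
\end{lemma}

\begin{proof}
Clearly $S_1=1$. By Stirling's formula, $\sigma_j=j!\,e^jj^{-j-1/2}$ decreases to $\sqrt{2\pi}$. Separating the two endpoint terms, and using the convexity of $(x(n-x))^{-1/2}$ on each interval $[j-\frac12,j+\frac12]$, we get
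\begin{align*}
S_2=2+\sum_{j=1}^{n-1}\frac{\sigma_n}{\sigma_j\sigma_{n-j}}\sqrt{\frac{n}{j(n-j)}}\leq2+\sqrt{\frac{n}{2\pi}}\int_0^n\frac{dx}{\sqrt{x(n-x)}}=2+\sqrt{\frac{\pi n}{2}}.
\end{align*}

For the recurrence, let $W(z)=\sum_{j\geq0}j^jz^j/j!$, so that $S_k=\frac{n!}{n^n}[z^n]W^k$. Substitute $z=te^{-t}$. The $m$-th finite difference of $x^m$ is $m!$, so
\begin{align*}
[t^m]\,W(te^{-t})=\frac1{m!}\sum_{j=0}^m(-1)^{m-j}\binom mjj^m=1.
\end{align*}
Thus $W=1/(1-t)$. Since $z\frac{d}{dz}=\frac{t}{1-t}\frac{d}{dt}$,
\begin{align*}
z\frac{d}{dz}W^k=\frac{kt}{(1-t)^{k+2}}=k\left(W^{k+2}-W^{k+1}\right).
\end{align*}
Comparing coefficients of $z^n$ gives $nS_k=k(S_{k+2}-S_{k+1})$.
\end{proof}

\subsection{Bounding the solution of the recurrence}

Let $L_k=K_{k-2}(n/2\pi)^{(k-1)/2}$. Then
\begin{align}\label{eqn.L}
L_1=1,\qquad L_2=\sqrt{\pi n/2},\qquad L_{k+2}=\frac nkL_k,\qquad a_i=\theta^{i/2}L_{i+1}.
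\end{align}
So $L_k$ satisfies the recurrence of Lemma~\ref{lem.rec} without its middle term. The effect of that term is measured by
\begin{align*}
\phi(x)=x\,\psi(x/n)=\int_0^x\arsinh\left(\tfrac12\sqrt{y/n}\right)dy,
\end{align*}
a convex function chosen so that $e^{\phi'(x)}-e^{-\phi'(x)}=\sqrt{x/n}$.

\begin{lemma}\label{lem.solve}
For all $k\geq1$, $S_k\leq L_k\,e^{\phi(k+1)}$.
\end{lemma}

\begin{proof}
Put $s_k=S_k/L_k$. The claim holds for $k=1$ because $s_1=1$. For $k=2$, let $Y=\frac12\sqrt{3/n}$. Concavity of $\arsinh$ on $[0,\infty)$ gives
\begin{align*}
\phi(3)\geq\arsinh(Y)\int_0^3\sqrt{y/3}\,dy=2\arsinh Y\geq2\log(1+Y).
\end{align*}
Hence $s_2\leq1+\sqrt{8/(\pi n)}\leq1+2Y\leq e^{\phi(3)}$.

The ratios $q_j=L_j/L_{j+1}=\sqrt{2\pi/n}\,/c_{j-1}$ increase with $j$, so $q_j^2\leq q_jq_{j+1}=j/n$. Let $k\geq1$ and $v=\phi'(k+1)$. Then $q_{k+1}\leq e^v-e^{-v}$, and $\phi$ increases by at least $v$ on each of $[k+1,k+2]$ and $[k+2,k+3]$. Dividing the recurrence by $L_{k+2}$ and using the claim for $k$ and $k+1$, we obtain
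\[
s_{k+2}=s_k+q_{k+1}s_{k+1}\leq e^{\phi(k+2)}\left(e^{-v}+(e^v-e^{-v})\right)\leq e^{\phi(k+3)}.\qedhere
\]
\end{proof}

By Lemma~\ref{lem.solve} and \eqref{eqn.L},
\begin{align*}
2S_{k-1}\leq2\theta^{-(k-2)/2}a_{k-2}\,e^{\phi(k)}=2\theta\,a_{k-2}\,e^{k(\psi(k/n)-\gamma)},
\end{align*}
which is the second inequality in \eqref{eqn.main}.

\subsection{Recovering the stated prefactors for $k\leq\alpha_*n$}

If $k\leq\alpha_*n$, then $\psi(k/n)\leq\gamma$, so the prefactor $2\theta a_{k-2}$ is valid. Since $2\theta<12/\pi$, so is (I). For the others we need
\begin{align}\label{eqn.au}
a_i\leq u(i)\qquad\text{for all }i\geq0.
\end{align}
This holds for $i=0$, and for $i=1$ because $\pi/2<e$. It passes from $i-1$ to $i+1$ because, by convexity of $-\log$,
\begin{align*}
\log\frac{a_{i+1}}{a_{i-1}}=\log\frac{\theta n}{i}\leq\frac12\int_{i-1}^{i+1}\log\frac{\theta n}{x}\,dx=\log\frac{u(i+1)}{u(i-1)}.
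\end{align*}
As $2\theta<C_1$ and $k\leq\theta n$, we conclude that $2\theta a_{k-2}\leq C_1u(k-2)\leq C_1u(k)$. So (II), (T1) and (T2) are valid too, and Theorem~\ref{thm.main} is proved. \qed

\section{Proof of Theorem~\ref{thm.sharp}}\label{app.sharp}

Let $P$ be uniform and let $F=\sup_{\epsilon>0}e^{n\epsilon}\,\PP(\Dn\geq\epsilon)$. Every valid prefactor is at least $F$.

\subsection{Bounding every valid prefactor from below}

Since $0\leq\Dn\leq\log k$, the equality case of \eqref{eqn.mgf} gives
\begin{align}\label{eqn.F}
S_k-1=\int_0^{n\log k}e^t\,\PP\left(n\Dn\geq t\right)dt\leq F\,n\log k.
\end{align}
In \eqref{eqn.S}, the terms with $x_k=0$ sum to $S_{k-1}$ and the term with $x_k=n$ equals $1$. Hence $S_k-1\geq S_{k-1}$, which proves the first item.

\subsection{Showing that the stated prefactors fail for $k\geq(\alpha_*+\delta)n$}

\begin{lemma}\label{lem.lower}
For all $k\geq2$ and all real $m\in(0,k]$,
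\begin{align*}
S_k\geq\frac{u(m)}{2en}\,e^{m(\psi(m/n)-\gamma)}.
\end{align*}
\end{lemma}

\begin{proof}
Let $r(x)=\frac12+\sqrt{\frac14+\frac nx}=\sqrt{n/x}\,e^{\phi'(x)}$. This function is decreasing, exceeds $1$, and satisfies $r(x)^2=r(x)+n/x$. We claim that $r(1)S_k\geq\prod_{j=1}^{k-1}r(j)$. This is clear for $k=1,2$. It passes from $k$ and $k+1$ to $k+2$ by Lemma~\ref{lem.rec}, because $r(k)+n/k=r(k)^2\geq r(k)r(k+1)$. Therefore
\begin{align*}
\log S_k\geq\sum_{j=2}^{k-1}\log r(j)\geq\int_2^k\log r(x)\,dx\geq\int_0^m\log r(x)\,dx-\int_0^2\log r(x)\,dx.
\end{align*}
The first integral on the right equals $\frac m2\log\frac{en}{m}+\phi(m)=\log u(m)+m(\psi(m/n)-\gamma)$. The second is at most $\log(2en)$, since $r(x)\leq2\sqrt{n/x}$ for $x\leq2\leq n$.
\end{proof}

We may assume that $\delta\leq1$, so that $\alpha_*+\delta<\theta$. Let $k\geq(\alpha_*+\delta)n$ and $m=\min(k,\theta n)$. Then $u(m)=\max_{0\leq x\leq k}u(x)\geq1$. By \eqref{eqn.au}, each prefactor in the table is at most $6k\,u(m)$ in its stated range. It remains to show that $F>6k\,u(m)$ for large $n$, uniformly in $k$.

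If $k\geq2n$, Example~\ref{eg.counter} gives $F\geq(k/n)^n\geq2^{n-1}k/n$. This exceeds $6k\,e^{\theta n/2}$ for large $n$, because $\theta/2<\log2$.

If $k<2n$, put $c=(\alpha_*+\delta)(\psi(\alpha_*+\delta)-\gamma)>0$. Since $m\geq(\alpha_*+\delta)n$ and $S_k\geq2$, inequality \eqref{eqn.F} and Lemma~\ref{lem.lower} give
\begin{align*}
F\geq\frac{S_k}{2n\log k}\geq\frac{e^{cn}}{4en^2\log(2n)}\,u(m).
\end{align*}
For large $n$ this exceeds $12n\,u(m)$, and hence $6k\,u(m)$. Theorem~\ref{thm.sharp} is proved. \qed

\section{Proof of Theorem~\ref{thm.row}}\label{app.row}

The range of (T1) is $k\geq3$ and $n\geq(k-2)^2/C_0$. By Theorem~\ref{thm.main}, it suffices to show that $2S_{k-1}\leq C_1e\,u(k)$ there. Note that $C_1e>7.96$.

Suppose first that $k\geq9$. By \eqref{eqn.psi} and the arithmetic--geometric mean inequality, $\psi(\alpha)-\gamma\leq\alpha/(36\gamma)$. Also,
\begin{align*}
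\frac{u(k-2)}{u(k)}=\frac{k}{C_0n}\left(1+\frac2{k-2}\right)^{(k-2)/2}\leq\frac{k}{\theta n}.
\end{align*}
In this case $k/n\leq9C_0/49$ and $k^2/n\leq81C_0/49$. So \eqref{eqn.main} and \eqref{eqn.au} give
\begin{align*}
\frac{2S_{k-1}}{u(k)}\leq\frac{2k}{n}\exp\left(\frac{k^2}{36\gamma n}\right)\leq1.18\,e^{1.82}<7.3.
\end{align*}

Now let $3\leq k\leq8$. Let $\bar S_j\geq S_j$ be the solution of the recurrence in Lemma~\ref{lem.rec} with $\bar S_1=1$ and $\bar S_2=2+\sqrt{\pi n/2}$. By induction, $\bar S_{k-1}$ is a polynomial in $\sqrt n$ of degree $k-2$ with non-negative coefficients. Since $u(k)$ is a constant multiple of $n^{k/2}$, the ratio $\bar S_{k-1}/u(k)$ decreases in $n$. We therefore need to check only the least admissible $n\geq2$ for each $k$.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
$k$ & 3 & 4 & 5 & 6 & 7 & 8\\ \hline
Least $n$ & 2 & 2 & 3 & 6 & 8 & 12\\ \hline\hline
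Upper bound on $2\bar S_{k-1}$ & 8 & 12 & 27 & 97 & 287 & 1221\\ \hline
Lower bound on $C_1e\,u(k)$ & 24 & 20 & 40 & 259 & 740 & 4200\\ \hline
\end{tabular}
\end{center}

In each column the upper bound is smaller than the lower bound, which proves Theorem~\ref{thm.row}. \qed

\end{document}
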